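\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
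\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Spinc}{\mathrm{Spin^c}}
\newcommand{\nom}{\check\omega}

\begin{document}

\title{On orientations for instanton moduli spaces,\\ without excision}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact, oriented Riemannian 4-manifold, $G$ a connected Lie group, and $P\to X$ a principal $G$-bundle. Joyce, Tanaka and Upmeier proved that a $\Spinc$-structure on $X$ determines a normalized orientation on the moduli stack $\cB_P$ of connections on $P$, which does not depend on the $\Spinc$-structure if $G$ is simply-connected. This is how one orients moduli spaces of anti-self-dual instantons for general $G$. Their proof uses excision for pseudo-differential operators. A later proof by Miyazawa uses Witten deformation and auxiliary Dirac operators.

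We give a proof which needs none of these. One explicit $2\times 2$ matrix makes the symbol of the direct sum of the twisted and untwisted anti-self-duality operators complex linear, even when $X$ has no almost complex structure, and we take the complex orientation. The same argument covers flat connections on 3-manifolds and the Haydys--Witten equations on 5-manifolds.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

We begin with notation, which mostly follows Joyce, Tanaka and Upmeier \cite[\S 1]{JTU}.

\begin{dfn}
\label{d11}
Let $X$ be a compact $n$-manifold without boundary. Let $E_\bullet=(E_0,E_1,D)$ consist of real vector bundles $E_0,E_1\to X$ and a first order elliptic operator $D:\Gamma^\infty(E_0)\to\Gamma^\infty(E_1)$, with symbol $\sigma_\xi:E_0|_x\to E_1|_x$ for $\xi\in T_x^*X$. A {\it complex structure on\/} $E_\bullet$ is a pair of complex structures on the bundles $E_0,E_1$ for which every $\sigma_\xi$ is complex linear.

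For a real Fredholm operator $F$, write $\Or(F)$ for the $\Z_2$-torsor of orientations of the line $\det F=\det\Ker F\otimes(\det\Coker F)^*$.

Let $V\to X$ be a real vector bundle, and fix a vector space $V_0$ whose dimension is the rank of $V$. A connection $\nabla$ on $V$ gives a twisted operator $D^\nabla:\Gamma^\infty(E_0\otimes V)\to\Gamma^\infty(E_1\otimes V)$, with symbol $\sigma_\xi\otimes\id$. Write $D^0$ for $D$ twisted by the trivial connection $\nabla^0$ on $X\times V_0$, and set
\begin{equation}
\check O(\nabla)=\Or(D^\nabla)\otimes_{\Z_2}\Or(D^0).
\label{e11}
\end{equation}
\end{dfn}

\begin{dfn}
\label{d12}
Let $G$ be a Lie group with Lie algebra $\fg$, and $P\to X$ a principal $G$-bundle. Write $\cA_P$ for the space of connections on $P$, $\cG_P$ for the gauge group, and $\cB_P=[\cA_P/\cG_P]$ for the quotient stack. Take $V=\Ad(P)$ and $V_0=\fg$ in Definition \ref{d11}. Then the torsors \eqref{e11} form a $\cG_P$-equivariant double cover of $\cA_P$. A {\it normalized orientation}, or {\it n-orientation}, on $\cB_P$ is a continuous $\cG_P$-invariant section of this cover.
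\end{dfn}

The operator governing anti-self-dual instantons on an oriented Riemannian 4-manifold is
\begin{equation}
D=\mathrm{d}+\mathrm{d}_+^*:\Gamma^\infty(\Lambda^0T^*X\oplus\Lambda^2_+T^*X)\longrightarrow\Gamma^\infty(\Lambda^1T^*X).
\label{e12}
\end{equation}
Our aim is a short proof of the following theorem, which is \cite[Th.~4.6]{JTU}. The group $G$ need not be compact.

\begin{thm}
\label{main}
Let\/ $(X,g)$ be a compact, oriented Riemannian $4$-manifold, $E_\bullet$ be as in \eqref{e12}, and\/ $P\to X$ be a principal\/ $G$-bundle.
\begin{itemize}
\setlength{\itemsep}{0pt}
\setlength{\parsep}{0pt}
\item[{\bf(a)}] Let\/ $J$ be an orthogonal almost complex structure inducing the orientation of\/ $X$. Then exactly one complex structure on $E_\bullet$ equals $J$ on $E_1=T^*X\cong TX$. For any $G,$ it determines an n-orientation $\nom_J$ on $\cB_P$.
\item[{\bf(b)}] If\/ $G$ is connected, each\/ $\Spinc$-structure $\fs$ on $X$ determines a canonical n-orientation $\nom_\fs$ on $\cB_P$. If\/ $\fs_J$ is the $\Spinc$-structure induced by $J$ as in {\bf(a)}, then $\nom_{\fs_J}=\nom_J$.
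\item[{\bf(c)}] If\/ $G$ is connected and simply-connected, or $G=\rU(m)$ with\/ $m$ odd, then $\nom_\fs$ does not depend on $\fs$.
\item[{\bf(d)}] If\/ $G=\rU(m)$ for any $m,$ then $\cB_P$ has a canonical n-orientation which does not depend on a $\Spinc$-structure.
\end{itemize}
\end{thm}

\begin{rem}
\label{r14}
{\bf(i)} For $G=\rU(m)$, the wording of \cite[Th.~4.6(c)]{JTU} is that $\nom_\fs$ itself is independent of $\fs$, for all $m$. What is proved there is (d), and this is also how Miyazawa \cite[\S 1]{Miya} reads the statement. The literal wording holds for odd $m$, by (c). It is false for every even $m$, however the n-orientations in (b) are constructed, as Example \ref{counter} shows.
\smallskip

\noindent{\bf(ii)} Orientations of $\det D$ and $\fg$ trivialize $\Or(D^0)$, so they turn an n-orientation into a gauge-invariant orientation of the lines $\det D^\nabla$. At an irreducible, unobstructed instanton, $\Coker D^\nabla$ is the tangent space of the instanton moduli space, and $\Ker D^\nabla$ is the Lie algebra of the centre of $G$, which one orients once and for all. Thus Theorem \ref{main} orients instanton moduli spaces, as in \cite[Th.~4.7]{JTU}.
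\end{rem}

The idea of the proof is that \eqref{e11} is the orientation torsor of the single differential operator $D^\nabla\oplus D^0$. A self-dual 2-form $w$ acts on $E_0$ and $E_1$ by endomorphisms $J_w$ which commute with the symbol and satisfy $J_w^2=-|w|^2$. If $\tau:X\times\fg\to\Ad(P)$ is a bundle morphism which is invertible at the zeros of $w$, then
\begin{equation*}
\begin{pmatrix} J_w & \tau \\ -\tau^* & -J_w\end{pmatrix}
\end{equation*}
has negative definite square on all of $X$. After normalization it is a complex structure on $D^\nabla\oplus D^0$, and so orients it. It remains to select a homotopy class of pairs $(w,\tau)$. For (b) we take $w$ to be the square of a generic spinor, which vanishes at finitely many points. For (c) we use that a generic $w$ vanishes only along circles.

There are several earlier proofs of all or part of Theorem \ref{main}. Donaldson \cite{Dona} treated unitary groups by excision, see also Donaldson and Kronheimer \cite[\S 5.4 \& \S 7.1.6]{DoKr} and Kronheimer \cite[\S 4]{Kron}. Joyce, Tanaka and Upmeier \cite{JTU} proved the general case. They trivialize $P$ off the 2-skeleton of a triangulation, use a spinor to obtain an almost complex structure near the 2-skeleton, and deform $D^\nabla\oplus(D^0)^*$ through pseudo-differential operators until it is supported there, using Upmeier's excision calculus \cite{Upme}.

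The closest argument to ours, and the simplest earlier one we know, is due to Miyazawa \cite{Miya}, for compact $G$. He first proves orientability using a families index in $KO([0,1],\{0,1\})$. He then combines $D^\nabla$, $D^0$, the two corresponding twisted $\Spinc$ Dirac operators, and their four adjoints into one graded operator, and makes it invertible by a Witten deformation. To compare two $\Spinc$-structures he doubles this operator again. His comparison gives a general formula for the dependence of $\nom_\fs$ on $\fs$ \cite[Th.~1.1]{Miya}, which goes beyond Theorem \ref{main} and which we do not reprove.

We owe several ingredients to these papers. Lemma \ref{l21} is well known, see \cite[\S 3]{Dona} and \cite[Th.~2.5]{JTU}. The use of a spinor, and the deduction of (d) from (c), are from \cite{JTU}. Our auxiliary data, a spinor together with a morphism $\tau$ invertible at its zeros, are those of \cite[\S 4]{Miya}, as is the observation that any two choices are homotopic. The shape of our matrix is familiar from the product construction of Atiyah, Bott and Shapiro \cite{ABS}, and similar matrices appear in \cite{Miya}.

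The step we believe to be new is Proposition \ref{p23}, which uses these data to make $D^\nabla\oplus D^0$ {\it complex}, where the earlier proofs localize an operator or make it invertible. This removes the pseudo-differential operators, the Dirac operators, the adjoints, and the large parameter. Orientability needs no separate proof. As $\fs$ enters only through the 2-form $w$, part (c) needs no further construction. And the argument applies unchanged in other dimensions, where $\Spinc$-structures need not exist. Our construction is independent of those in \cite{JTU,Miya}, and we do not compare it with them beyond the properties in Theorem~\ref{main}.

Section \ref{s2} gives the construction for a general operator $E_\bullet$. We prove Theorem \ref{main} in \S\ref{s31}, and discuss $\rU(m)$ for even $m$ in \S\ref{s32}. In \S\ref{s33} we obtain the orientations of \cite{JTU} for flat connections on 3-manifolds and for the Kapustin--Witten and Haydys--Witten equations.

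\section{Constructing orientations from complex structures}
\label{s2}

\subsection{Background on determinant lines}
\label{s21}

We use two standard properties of determinant lines, for which see \cite[\S 5.2.1 \& \S 5.4]{DoKr} and Zinger \cite{Zing}. Elliptic operators are regarded as Fredholm operators between Sobolev spaces.
\begin{itemize}
\setlength{\itemsep}{0pt}
\setlength{\parsep}{0pt}
\item[{\bf(A)}] For a continuous family of real Fredholm operators $F$, the torsors $\Or(F)$ form a double cover of the parameter space, naturally under isomorphisms of families. There are natural, continuous isomorphisms $\Or(F\oplus F')\cong\Or(F)\otimes_{\Z_2}\Or(F')$.
\item[{\bf(B)}] If $F$ is complex linear, the complex structures on its kernel and cokernel give an element of $\Or(F)$. This varies continuously with $F$ and the complex structures, and is compatible with direct sums. Conjugating the complex structures multiplies it by $(-1)^{\ind(F)/2}$, where $\ind(F)$ is the real index.
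\end{itemize}

\begin{lem}
\label{l21}
Let\/ $F$ be a first order real elliptic operator on $X,$ and\/ $I$ a complex structure on it in the sense of Definition\/ {\rm\ref{d11}}. Then $I$ determines an element\/ $o_I(F)\in\Or(F)$. It is continuous in $(F,I),$ natural under isomorphisms, and compatible with direct sums, and\/ $o_{-I}(F)=(-1)^{\ind(F)/2}o_I(F)$.
\end{lem}

\begin{proof}
The operator $F'=\frac12(F-IFI)$ commutes with $I$, and has the same symbol as $F$. Orient it by (B), and transport the orientation along the line segment from $F'$ to $F$. The properties follow from (A) and (B).
\end{proof}

In particular, a complex structure $J$ on $E_\bullet$ gives elements
\begin{equation}
\nom_J(\nabla)=o_J(D^\nabla)\otimes o_J(D^0)\in\check O(\nabla).
\label{e21}
\end{equation}
When $V=\Ad(P)$ these are gauge-invariant, as gauge transformations commute with $J$. So they form an n-orientation $\nom_J$ on $\cB_P$.

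\subsection{\texorpdfstring{A complex structure on $D^\nabla\oplus D^0$}{A complex structure on the direct sum}}
\label{s22}

\begin{dfn}
\label{d22}
An {\it action\/} of a Euclidean vector bundle $W\to X$ on $E_\bullet$ is a vector bundle morphism $W\to\End(E_0)\oplus\End(E_1)$, written $w\mapsto J_w$, such that
\begin{equation*}
J_w^2=-|w|^2\quad\text{and}\quad J_w\sigma_\xi=\sigma_\xi J_w\quad\text{for all $x\in X$, $w\in W|_x$, $\xi\in T^*_xX$.}
\end{equation*}
Given an action, and $V,V_0$ as in Definition \ref{d11}, an {\it admissible pair\/} $(w,\tau)$ is a smooth section $w$ of $W$ and a smooth vector bundle morphism $\tau:X\times V_0\to V$ which is invertible at every zero of $w$.
\end{dfn}

\begin{prop}
\label{p23}
An admissible pair determines elements $\nom(w,\tau)\in\check O(\nabla)$ for all connections $\nabla$ on $V,$ depending continuously on $\nabla,$ such that:
\begin{itemize}
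\setlength{\itemsep}{0pt}
\setlength{\parsep}{0pt}
\item[{\bf(i)}] $\nom(w,\tau)$ is constant along smooth paths of admissible pairs.
\item[{\bf(ii)}] An isomorphism $\gamma:V\to V'$ takes $\nom(w,\tau)$ to $\nom(w,\gamma\circ\tau)$.
\item[{\bf(iii)}] If\/ $|w|\equiv 1,$ so that\/ $J_w$ is a complex structure on $E_\bullet,$ then $\nom(w,0)=\nom_{J_w}$.
\end{itemize}
\end{prop}

\begin{proof}
Choose Euclidean metrics on $V$ and $V_0$. They need not be related to $\nabla$. On the bundles $(E_i\otimes V)\oplus(E_i\otimes V_0)$ for $i=0,1$, define
\begin{equation}
A=\begin{pmatrix} J_w\otimes\id & \id\otimes\tau \\ -\id\otimes\tau^* & -J_w\otimes\id\end{pmatrix}.
\label{e22}
\end{equation}
Then $A$ commutes with the symbol $\sigma_\xi\otimes\id$ of $D^\nabla\oplus D^0$. Since $J_w$ and $\tau$ act on different tensor factors, the off-diagonal terms in $A^2$ cancel, and
\begin{equation*}
A^2=-\id\otimes B,\qquad B=\begin{pmatrix} |w|^2+\tau\tau^* & 0 \\ 0 & |w|^2+\tau^*\tau\end{pmatrix}\in\End(V\oplus V_0).
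\end{equation*}
At each point either $w\ne 0$ or $\tau$ is invertible, so $B$ is positive definite. Now $\id\otimes B^{-1/2}$ commutes with the symbol. It also commutes with $A$, being pointwise a polynomial in $A^2$. Hence
\begin{equation*}
I=A\circ(\id\otimes B^{-1/2})
\end{equation*}
is a complex structure on $D^\nabla\oplus D^0$, and Lemma \ref{l21} gives
\begin{equation*}
c(w,\tau)=o_I(D^\nabla\oplus D^0)\in\Or(D^\nabla\oplus D^0)\cong\check O(\nabla).
\end{equation*}
This is continuous in $\nabla,w,\tau$ and the metrics. As metrics form a convex set, it is independent of them. Thus $c$ satisfies (i) and (ii).

For (iii) we correct $c$ by a constant sign. The torsor $\check O(\nabla^0)$ has a distinguished element $u\otimes u$, where $u$ is either element of $\Or(D^0)$. Define $\epsilon=\pm1$ by $c(0,\id)=\epsilon\, u\otimes u$ in $\check O(\nabla^0)$, so that $\epsilon$ depends only on $E_\bullet$ and $V_0$, and set $\nom(w,\tau)=\epsilon\, c(w,\tau)$.

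Suppose $|w|\equiv 1$, and write $J=J_w$. For the pair $(w,0)$ we have $I=J\oplus(-J)$, so
\begin{equation}
c(w,0)=o_J(D^\nabla)\otimes o_{-J}(D^0).
\label{e23}
\end{equation}
On the trivial bundle, the admissible pairs $((1-s)w,s\,\id)$ for $s\in[0,1]$ join $(w,0)$ to $(0,\id)$. So \eqref{e23} at $\nabla^0$ says that $o_{-J}(D^0)=\epsilon\,o_J(D^0)$. Substituting this in \eqref{e23} for general $V,\nabla$ proves (iii).
\end{proof}

\subsection{Trivializing principal bundles along zero sets}
\label{s23}

The structure group of $V$ now selects a homotopy class of pairs.

\begin{dfn}
\label{d24}
Let $P\to X$ be a principal $G$-bundle, $V_0$ a representation of $G$, and $V=(P\times V_0)/G$. Let $S\to X$ be a real vector bundle. A pair $(\phi,\tau)$ of a smooth section $\phi$ of $S$ and a smooth morphism $\tau:X\times V_0\to V$ is {\it adapted to\/} $P$ if, on some open neighbourhood $U$ of $\phi^{-1}(0)$, the morphism $\tau$ is the trivialization of $V$ induced by a section of $P|_U$.
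\end{dfn}

\begin{prop}
\label{p25}
Suppose $S$ has rank\/ $r\le n,$ and\/ $\pi_i(G)=0$ for $0\le i\le n-r$. Then adapted pairs exist. Any two are joined by a smooth path\/ $(\phi_s,\tau_s),$ $s\in[0,1],$ with\/ $\tau_s$ invertible at every zero of\/ $\phi_s$.
\end{prop}

\begin{proof}
Let $Z$ be a compact manifold of dimension at most $n-r+1$, possibly with boundary. Then any section over $\partial Z$ of a principal $G$-bundle on $Z$ extends over $Z$. Indeed, we may extend it one cell at a time, as the obstruction on a $k$-cell lies in $\pi_{k-1}(G)=0$.

For existence, choose $\phi$ transverse to the zero section. Then $P$ has a section over the $(n-r)$-manifold $\phi^{-1}(0)$, and hence a smooth section over a tubular neighbourhood. Let $\tau$ be the induced trivialization multiplied by a cutoff function equal to 1 near $\phi^{-1}(0)$.

Let $(\phi_0,\tau_0)$ and $(\phi_1,\tau_1)$ be adapted, with neighbourhoods $U_0,U_1$. As $X\setminus U_j$ is compact, small deformations of $\phi_j$ have all their zeros in $U_j$, so we may assume $\phi_0,\phi_1$ are transverse. Extend them to a transverse section $(\phi_s)$ of the pullback of $S$ to $X\times[0,1]$. Its zero set $Z$ is a compact $(n-r+1)$-manifold with $\partial Z=Z\cap(X\times\{0,1\})$. The given sections of $P|_{U_0},P|_{U_1}$ define a section of the pullback of $P$ over $\partial Z$, which we extend over $Z$. The induced trivialization, together with $\tau_0$ and $\tau_1$, is a continuous section of $\Hom(V_0,V)$ over the closed set $Z\cup(X\times\{0,1\})$. Extend it to $X\times[0,1]$ by Tietze's theorem, and approximate it by a smooth section $(\tau_s)$ with the same values at $s=0,1$. A close enough approximation is still invertible along $Z$.
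\end{proof}

\begin{thm}
\label{t26}
Let\/ $W$ act on $E_\bullet$. Let\/ $S\to X$ be a real vector bundle of rank\/ $r\le n,$ and\/ $q:S\to W$ a smooth fibre-preserving map, not necessarily linear, with\/ $q(v)=0$ if and only if\/ $v=0$. Let\/ $P\to X$ be a principal\/ $G$-bundle, where $\pi_i(G)=0$ for $0\le i\le n-r,$ and take $V=\Ad(P)$. Then
\begin{equation*}
\nom_{S,q}=\nom(q(\phi),\tau)
\end{equation*}
is the same for all pairs $(\phi,\tau)$ adapted to $P,$ and is an n-orientation on $\cB_P$. If\/ $S$ has a section $\phi$ with\/ $|q(\phi)|\equiv 1,$ then $\nom_{S,q}=\nom_J$ for $J=J_{q(\phi)}$.
\end{thm}

\begin{proof}
A path as in Proposition \ref{p25} gives a path of admissible pairs $(q(\phi_s),\tau_s)$, so $\nom_{S,q}$ is well defined by Proposition \ref{p23}(i). If $(\phi,\tau)$ is adapted and $\gamma\in\cG_P$, then $(\phi,\Ad(\gamma)\circ\tau)$ is adapted too, so $\nom_{S,q}$ is $\cG_P$-invariant by Proposition \ref{p23}(ii). For the last part, $\phi$ has no zeros, so $(\phi,0)$ is adapted, and Proposition \ref{p23}(iii) applies.
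\end{proof}

\section{Application to gauge theory}
\label{s3}

\subsection{Instantons on 4-manifolds}
\label{s31}

Let $(X,g)$ be a compact, oriented Riemannian 4-manifold, and $E_\bullet$ be as in \eqref{e12}. We describe the data $W,S,q$ for Theorem \ref{t26}.

\begin{dfn}
\label{d31}
The symbol of $D$ is $\sigma_\xi(f,\beta)=f\xi-\iota_\xi\beta$, where $\iota_\xi$ is contraction using $g$. Identify $\beta\in\Lambda^2_+T^*X$ with the endomorphism $\xi\mapsto-\iota_\xi\beta$, and write $W\subset\End(T^*X)$ for the rank 3 bundle of these endomorphisms. If we identify an oriented orthonormal basis $e_0,\ldots,e_3$ of $T_x^*X$ with $1,i,j,k\in\HH$, then the self-dual forms
\begin{equation*}
e_0\wedge e_1+e_2\wedge e_3,\qquad e_0\wedge e_2+e_3\wedge e_1,\qquad e_0\wedge e_3+e_1\wedge e_2
\end{equation*}
act by left multiplication by $-i,-j,-k$. So $E_0=\R\oplus W\subset\End(T^*X)$ is a bundle of quaternion algebras, and the symbol is evaluation:
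\begin{equation*}
\sigma_\xi(u)=u\xi\quad\text{for $u\in E_0$.}
\end{equation*}
Give $W$ the quaternion norm, and let $J_w$ be left multiplication by $w$ on $E_0$ and on $E_1=T^*X$. This is an action of $W$ on $E_\bullet$, as $w^2=-|w|^2$ and $w(u\xi)=(wu)\xi$. The unit vectors in $W|_x$ are precisely the orthogonal complex structures on $T^*_xX$ which induce its orientation.

Let $\fs$ be a $\Spinc$-structure, with spinor bundles $S_\pm$ of real rank 4. For $\phi\in S_+|_x$, Clifford multiplication $\kappa_\phi:T_x^*X\to S_-|_x$, $\xi\mapsto\xi\cdot\phi$, is $|\phi|$ times a real linear isometry. Define
\begin{equation*}
q(\phi)=\kappa_\phi^*\circ i\circ\kappa_\phi\in\End(T_x^*X).
\end{equation*}
This is quadratic in $\phi$, and is $|\phi|^2$ times an orthogonal complex structure. For $\fs=\fs_J$ we have $S_+=\Lambda^{0,0}\oplus\Lambda^{0,2}$, $S_-=\Lambda^{0,1}$, and $\xi\cdot 1=\sqrt2\,\xi^{0,1}$, as in Morgan \cite[\S 3.4]{Morg}, so that $q(1)=J$. Every $\fs$ is locally isomorphic to some $\fs_J$, and $S_+|_x\setminus\{0\}$ is connected, so the complex structures $q(\phi)/|\phi|^2$ always induce the orientation of $X$. Thus $q$ maps $S_+\to W$.
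\end{dfn}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
For (a), $J$ is a unit section of $W$, so left multiplication by $J$ is a complex structure on $E_\bullet$. It is the only one equal to $J$ on $E_1$, since on $E_0$ it must be $\sigma_\xi^{-1}J\sigma_\xi$ for any $\xi\ne0$. We define $\nom_J$ by \eqref{e21}.

For (b), apply Theorem \ref{t26} with $S=S_+$. Here $n-r=0$, so the hypothesis is that $G$ is connected. Set $\nom_\fs=\nom_{S_+,q}$. This involves no choices, so it is preserved by isomorphisms of $(X,g,\fs,P)$. It also varies continuously with $g$, as we may keep $(\phi,\tau)$ fixed along a path of metrics. If $\fs=\fs_J$ then $q(1)=J$, so $\nom_{\fs_J}=\nom_J$ by the last part of Theorem \ref{t26}.

For (c), suppose that the adjoint representation factors as $G\to K\to\GL(\fg)$, for $K$ a connected, simply-connected Lie group. Then $\Ad(P)$ is also associated to the principal $K$-bundle $P'=(P\times K)/G$. If $(\phi,\tau)$ is adapted to $P$, with $\phi$ a positive spinor for any $\Spinc$-structure, then $(q(\phi),\tau)$ is adapted to $P'$, with $S=W$ in Definition \ref{d24}. By Proposition \ref{p25} with $n-r=1$, any two pairs of the latter kind are joined by a path of admissible pairs. Hence $\nom_\fs=\nom(q(\phi),\tau)$ is independent of $\fs$.

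If $G$ is simply-connected we take $K=G$, and if $G=\rU(1)$ we take $K=\{1\}$. Let $G=\rU(m)$ with $m\ge3$ odd. The loop $\diag(e^{i\theta},1,\ldots,1)$ generates $\pi_1(\rU(m))$. It acts on $\mathfrak{u}(m)$ by rotating $m-1$ orthogonal planes once each and fixing their complement, so it maps to zero in $\pi_1(\SO(m^2))=\Z_2$. Thus we may take $K=\Spin(m^2)$.

For (d), as in \cite[Ex.~2.13]{JTU}, embed $\rU(m)$ in $\SU(m+1)$ by $a\mapsto\diag(a,\det a^{-1})$, and let $Q$ be the $\SU(m+1)$-bundle associated to $P$. As a representation of $\rU(m)$ we have $\mathfrak{su}(m+1)\cong\mathfrak{u}(m)\oplus\CC^m$, where $a$ acts on $\CC^m$ by the complex linear map $(\det a)\,a$. So for a connection on $P$, the operator $D$ twisted by $\Ad(Q)$ is the direct sum of $D$ twisted by $\Ad(P)$ and a complex linear operator. The same is true of the two operators $D^0$. By (A) and (B), the double cover \eqref{e11} for $P$ is therefore canonically and $\cG_P$-equivariantly the pullback of that for $Q$. Pulling back the n-orientation on $\cB_Q$ from (c) proves (d).
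\end{proof}

\subsection{Unitary groups of even rank}
\label{s32}

The next example justifies Remark \ref{r14}(i). It is Miyazawa's example for $\SO(3)$ \cite[Ex.~5.1]{Miya}, adapted to $\rU(m)$. We use the index formula of Atiyah, Hitchin and Singer \cite[\S 6]{AHS}, which for \eqref{e12} and compact $G$ gives
\begin{equation}
\ind D^\nabla-\ind D^0=2\bigl\langle p_1(\Ad(P)),[X]\bigr\rangle.
\label{e31}
\end{equation}

\begin{ex}
\label{counter}
Let $X=\mathbb{CP}^2$, with the Fubini--Study metric and its usual complex structure $J$. Let $P$ be the unitary frame bundle of $\mathcal{O}(1)\oplus\mathcal{O}^{m-1}$. Then $\Ad(P)$ is the sum of a trivial bundle and $m-1$ copies of the real bundle underlying $\mathcal{O}(1)$, so $\langle p_1(\Ad(P)),[X]\rangle=m-1$. Both $J$ and $-J$ satisfy the hypotheses of Theorem \ref{main}(a). By Lemma \ref{l21}, \eqref{e21} and \eqref{e31},
\begin{equation*}
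\nom_{-J}=(-1)^{\frac12\ind D^\nabla-\frac12\ind D^0}\,\nom_J=(-1)^{m-1}\,\nom_J.
\end{equation*}
So if $m$ is even, any n-orientations satisfying Theorem \ref{main}(b) have $\nom_{\fs_{-J}}=-\nom_{\fs_J}$, and depend on the $\Spinc$-structure.
\end{ex}

\subsection{Other equations in dimensions 3, 4 and 5}
\label{s33}

Let $(X,g)$ be a compact Riemannian 3-manifold, not necessarily orientable. Flat connections are governed by
\begin{equation*}
D=\mathrm{d}+\mathrm{d}^*:\Gamma^\infty(\Lambda^{\rm even}T^*X)\longrightarrow\Gamma^\infty(\Lambda^{\rm odd}T^*X).
\end{equation*}
Identify $\Lambda^*T^*X$ with the Clifford algebra bundle, so that $\sigma_\xi$ is left multiplication by $\xi$. For $\alpha\in W=\Lambda^2T^*X$, let $J_\alpha$ be right multiplication by $\alpha$. This commutes with $\sigma_\xi$, and $J_\alpha^2=-|\alpha|^2$ because 2-forms in three dimensions are decomposable. Theorem \ref{t26} with $S=W$, $q=\id$ and $n-r=0$ gives \cite[Th.~4.4(b)]{JTU}:

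\begin{cor}
\label{c33}
For this $E_\bullet$ and connected\/ $G,$ every $\cB_P$ has a canonical n-orientation. It equals $\nom_{J_\alpha}$ for every unit length\/ $2$-form $\alpha$.
\end{cor}

For the Kapustin--Witten equations on an oriented 4-manifold, $E_\bullet$ is the direct sum of the operators \eqref{e12} for the two orientations of $X$. A $\Spinc$-structure for one orientation gives one for the other, by exchanging $S_+$ and $S_-$. So two applications of Theorem \ref{main} give \cite[Th.~4.9]{JTU}, with the case $G=\rU(m)$ read as in Remark \ref{r14}(i).

Finally, let $(X,g)$ be a compact Riemannian 5-manifold with a unit length 4-form. This gives an orthogonal splitting $T^*X=H\oplus L$, with $H$ oriented of rank 4. The operator governing the Haydys--Witten equations \cite[\S 4.2.7]{JTU} is
\begin{gather*}
D:\Gamma^\infty\bigl(\Lambda^0T^*X\oplus\Lambda^2_+H\oplus(H\wedge L)\bigr)\longrightarrow\Gamma^\infty\bigl(T^*X\oplus(\Lambda^2_+H\wedge L)\bigr),\\
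D(f,\beta,\delta)=\bigl(\mathrm{d}f+\mathrm{d}^*\beta+\mathrm{d}^*\delta,\ \pi_+\mathrm{d}\beta+\pi_+\mathrm{d}\delta\bigr),
\end{gather*}
where $\pi_+$ is orthogonal projection of 3-forms to $\Lambda^2_+H\wedge L$. We recover \cite[Th.~4.10(b)]{JTU}:

\begin{cor}
\label{c34}
For this $E_\bullet$ and connected, simply-connected\/ $G,$ every $\cB_P$ has a canonical n-orientation. It equals the complex n-orientation defined by any orthogonal complex structure on $H$ inducing the orientation of\/ $H$.
\end{cor}

\begin{proof}
Let $W\cong\Lambda^2_+H$ and $\R\oplus W\subset\End(H)$ be as in Definition \ref{d31}, with $H$ in place of $T^*X$. Then
\begin{equation*}
E_0=(\R\oplus W)\oplus(H\otimes L),\qquad E_1=\bigl((\R\oplus W)\otimes L\bigr)\oplus H.
\end{equation*}
Trivialize $L$ locally by a unit section $e$, and write $\xi=\eta+te$ with $\eta\in H$. Let $s_\eta:\R\oplus W\to H$ map $u\mapsto u\eta$. Its adjoint for the usual metric on forms is $s_\eta^*a=(\langle\eta,a\rangle,-(\eta\wedge a)_+)$. Writing $u=(f,\beta)$ and $\delta=a\wedge e$, the symbol of $D$ is
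\begin{equation*}
\sigma_\xi(u,a)=(tu-s_\eta^*a,\ s_\eta u+ta).
\end{equation*}
This is $t$ plus a skew-adjoint map, and the latter is invertible if $\eta\ne0$. So it is invertible for $\xi\ne0$, whichever metric on $\R\oplus W$ is used to form $s_\eta^*$. Rescale the metric on $W$ until it is the quaternion norm. This multiplies the term $\pi_+\mathrm{d}\delta$ in $D$ by a constant going from 1 to 2, through elliptic operators, and so identifies the double covers \eqref{e11} by (A).

Left multiplication by $w\in W$ is now skew-adjoint on $\R\oplus W$ and on $H$. It commutes with $s_\eta$, hence with $s_\eta^*$, and hence with $\sigma_\xi$. So $W$ acts on the rescaled operator. Its unit sections, which are the complex structures on $H$ in the statement, define the complex n-orientations. Now apply Theorem \ref{t26} with $S=W$, $q=\id$ and $n-r=2$, using the fact that $\pi_2(G)=0$ for every Lie group \cite{Bore}.
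\end{proof}

\end{document}
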